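# A short proof of the tight competitive ratio for B-optimal stable matching

Claude

*Autonomous unpublished manuscript*

**Abstract.** In stable matching with one-sided uncertainty, the preferences of side A are known, and those of side B must be learned by comparison queries. Bampis, Dogeas, Erlebach, Megow, Schlöter and Trehan proved that the best competitive ratio for finding the B-optimal stable matching is Θ(n). Their lower bound also holds for randomized algorithms and for verifying a given matching. We give a short proof of this theorem that assumes only the Gale–Shapley theorem. The lower bound uses one fixed instance in which a single entry of a single list is moved. The same argument covers interview queries and algorithms with bounded error.

## 1. Introduction

### The problem

Let A be a set of n men and B a set of n women. Each person ranks the other side strictly. A matching M pairs everybody, and M(x) denotes the partner of x. The matching is *stable* if no man and woman prefer each other to their partners. We use one external result.

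**Gale–Shapley theorem [4].** *The man-proposing deferred acceptance algorithm finds a stable matching. There is a stable matching $M^*$, called B-optimal, that every woman likes at least as much as every other stable matching.*

The men's lists are known and the women's lists are hidden. A *comparison query* asks one woman which of two men she prefers. The task is either to find $M^*$, or to verify a given matching M, that is, to decide whether $M=M^*$.

A *certificate* for an instance I is a set of queries whose answers determine $M^*$. In other words, the same matching is stable and B-optimal for all women's lists consistent with those answers. Let OPT(I) be the minimum size of a certificate.

An algorithm is *ρ-competitive* if it is always correct and its expected number of queries on every instance I is at most ρ·OPT(I). For verification, as in [2], the query bound is required only when $M=M^*$.

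### The result

The main theorem of Bampis et al. [2, Sections 3.3.1–3.3.2] gives a deterministic O(n)-competitive algorithm and an Ω(n) lower bound for randomized algorithms. We prove it in the following form, without optimizing constants.

**Theorem.** *Let n ≥ 4.*

1. *A deterministic algorithm finds $M^*$ with at most 5n(n−1) comparison queries.*
2. *Every instance has OPT ≥ n−1.*
3. *For every deterministic or randomized algorithm that finds or verifies $M^*$, there is an instance with OPT ≤ 2(n−1) on which it makes at least (n−1)²/8 queries in expectation. For verification, the given matching in this instance is $M^*$.*

*Hence, for both tasks, the best deterministic and randomized competitive ratios lie between (n−1)/16 and 5n.*

The last sentence follows from parts 1–3, since one can verify a matching by finding $M^*$.

### Previous proof and what is new

The Θ(n) bound is due to [2], and theirs is the only proof we know. Our contribution is a simpler proof of each part.

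**Lower bound.** This is the main simplification. The proof in [2] uses n/4 gadgets and an adaptive adversary for deterministic algorithms. For randomized algorithms it then uses a second, random construction, Yao's principle, and a waiting-time calculation for each gadget.

We keep their three-layer layout but replace the gadgets by one long cycle. Any one of about n²/4 single changes destroys this cycle, and each query detects at most one such change. The deterministic and randomized bounds then both follow from the sum 1 + 2 + ⋯ + N.

**Upper bound.** The algorithm in [2] may repeat about n queries after each improvement of the matching. Its analysis pays for these with a second, instance-dependent lower bound on OPT. That bound rests on a lemma about transitive inference and on the exact cost of verifying stability. The analysis also uses the query-optimality of deferred acceptance.

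We need none of these results, because O(n²) comparisons always suffice. The reason is a classical technique of Irving [8] and Gusfield [5]: follow one path, and keep what remains of it after removing a cycle. See also [1, 3]. This technique needs only comparisons on the women's side. We give a stripped-down version with a full proof.

**Certificate bound.** The bound OPT ≥ n−1 is proved in [2] by a case analysis of what queries reveal about the men. We show directly that all women but one must be queried.

Section 6 recovers the Θ(n) bound of [2] for interview queries. It also extends the lower bound to algorithms that may err, which [2] does not treat. The separate results of [2] on offline complexity and set queries are not our subject.

## 2. Arrows

Fix a stable matching M. Say that a woman b *wants* a man a if she prefers a to M(b). One query decides this. By stability, every woman who wants a lies below M(a) on his list.

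If some woman wants a, let s(a) be the first such woman on his list, and draw an *arrow* from a to her partner M(s(a)). Otherwise a has no arrow.

To *rotate* a directed cycle of arrows, rematch each man a on it to s(a). This permutes the partners of those men, so the result is a matching. Each man on the cycle moves down his list, and each woman involved gets a partner she prefers. In particular:

> (★) A woman who does not want a man before a rotation does not want him after it.

Call a man a *settled* if $M(a)=M^*(a)$. The following facts are standard in the theory of rotations [6, 9]. We include their proof.

**Lemma.** *Let M be stable.*

(a) *Rotating a cycle gives a stable matching.*

(b) *Every unsettled man has an arrow to an unsettled man.*

(c) *$M=M^*$ if and only if the arrows contain no cycle.*

*Proof.* (a) Suppose b wants a after the rotation. By (★) she wanted him before, so she is at or below the old s(a) on his list. His partner after the rotation is M(a) or s(a), so he does not prefer b to that partner.

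(b) Let a be unsettled. By B-optimality, the woman $M^*(a)$ wants a. So b = s(a) exists and is at or above $M^*(a)$ on his list. Since $M^*$ is stable, b likes $M^*(b)$ at least as much as a. She prefers a to M(b), so $M^*(b)\ne M(b)$. Thus the man M(b), to whom a points, is unsettled.

(c) If there is a cycle, (a) gives a stable matching that some woman prefers to M, so $M\ne M^*$. If $M\ne M^*$, then by (b) we can follow arrows from an unsettled man forever, so there is a cycle. ∎

## 3. Quadratically many queries suffice

We prove part 1. Put m = n(n−1).

**Algorithm.** Find a stable matching M by man-proposing deferred acceptance. Then perform the following *walk* for each man x in turn. Start with the path P = (x), and repeatedly compute the arrow of the last man of P.

- If he has no arrow, end the walk.
- If it points to a man outside P, append that man to P.
- If it points to a man in P, rotate the resulting cycle and delete its men from P. If P becomes empty, reset it to (x).

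After all n walks, output M.

To compute the arrow of a man a, ask the women below M(a) on his list, in order, whether they want him. Stop at the first "yes". Skip women who have already said "no" to him, which is valid by (★).

**Correctness.** The matching stays stable by Lemma (a). Also, P is always a path of current arrows starting at x. Indeed, suppose a → a′ and both men remain in P after a rotation. Then s(a) is still matched to a′ and still wants a. By (★), no woman above her on his list has started to want him.

When the walk ends, the arrows lead from x to a man with no arrow. By Lemma (b), x is settled. He stays settled, because his partner cannot do better in any stable matching. So the output is $M^*$.

**Number of queries.** Deferred acceptance uses at most m comparisons, since each causes a rejection and each man is rejected at most n−1 times.

During the walks, each man receives at most n−1 answers "no", for a total of at most m.

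Each "yes" causes a rotation or an append. A man moves down his list whenever he is deleted from P. So there are at most m deletions, and hence at most m rotations. Every appended man is later deleted, except for at most n−1 per walk. So there are at most 2m appends.

The algorithm therefore terminates, and it makes at most m + m + m + 2m = 5n(n−1) queries. ∎

## 4. Every certificate has at least n−1 queries

We prove part 2. Suppose that two women receive no query in some certificate for $M^*$. Change their lists so that each ranks her $M^*$-partner last. No answer changes, so $M^*$ is still stable and B-optimal.

Now every man is wanted by at least one of these two women. So every man has an arrow, and the arrows contain a cycle. This contradicts Lemma (c). ∎

## 5. The lower bound

We prove part 3.

**The base instance.** Index the men $a_k$ and the women $b_k$ by a disjoint union {0} ∪ H ∪ C, where

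$$|H|=\lfloor (n-1)/2\rfloor\ge 1,\qquad |C|=\lfloor n/2\rfloor\ge 2 .$$

Let σ send every element of H to 0 and permute C in a single cycle. The men's lists begin as follows and continue arbitrarily.

| Man | Beginning of his list |
|---|---|
| $a_0$ | $b_0$ |
| $a_k$ with k ∈ H | $b_k$, then $b_0$ |
| $a_k$ with k ∈ C | $b_k$, then all $b_j$ with j ∈ H, then $b_{\sigma(k)}$ |

Let M match $a_k$ to $b_k$ for every k. Every man has his first choice, so M is stable whatever the women's lists are. For verification, M is the given matching. We write arrows as arrows between indices.

In the *base instance* I, woman $b_k$ ranks first the men $a_\ell$ with σ(ℓ) = k, then $a_k$, then all other men. The order within each group is arbitrary but fixed. The arrows of M are exactly k → σ(k) for k ≠ 0. They contain the cycle C, so **M is not B-optimal in I**.

**The variants.** For i ∈ C and j ∈ H, obtain $I_{ij}$ from I by moving $a_i$ to the top of the list of $b_j$. The number of these variants is

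$$N=|C|\,|H|=\lfloor (n-1)^2/4\rfloor .$$

**Claim.** *In every variant $I_{ij}$, the matching M is B-optimal and OPT ≤ 2(n−1).*

*Proof.* The following facts hold in $I_{ij}$ and take 2(n−1) queries to check:

- No woman wants $a_0$ (n−1 queries).
- Woman $b_j$ wants $a_i$ (one query).
- Woman $b_{\sigma(k)}$ wants $a_k$ for every k ∉ {0, i} (n−2 queries).

Consider any women's lists consistent with these facts. By the table, 0 has no arrow, every element of H points to 0, and i points into H. So no cycle meets {0} ∪ H ∪ {i}.

Every other k ∈ C points into H or to σ(k). A cycle would therefore have to follow σ inside C, and so pass through i. Hence there is no cycle, and M is B-optimal by Lemma (c). ∎

**Counting queries.** Say that a query *detects* a variant if its answer in that variant differs from its answer in I. A comparison can detect $I_{ij}$ only if it is put to $b_j$ and its loser in I is $a_i$. So **each query detects at most one variant**.

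Run a correct deterministic algorithm on I. Its run on a variant is identical up to the first query that detects that variant. Such a query must occur, since the correct outputs on the two instances differ. For the N variants, these first detecting queries occupy N distinct positions in the run on I. Writing q(J) for the number of queries made on instance J, we get

$$\sum_{i\in C,\ j\in H} q(I_{ij})\ \ge\ 1+2+\dots+N=\frac{N(N+1)}2. \tag{1}$$

For a randomized algorithm, apply (1) with the random choices fixed, and then take expectations. In either case, on some variant the expected number of queries is at least

$$\frac{N+1}{2}\ \ge\ \frac{(n-1)^2}{8}.$$

Together with the Claim, this proves part 3 and completes the proof of the Theorem. ∎

The counting step is the standard sensitivity argument from decision-tree complexity [10]. See [7] for its use with comparison queries. The construction supplies an instance with quadratically many sensitive changes, each of which leads to an instance with a linear-size certificate.

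## 6. Two extensions

**Interviews.** An interview query (b, a) reveals b's order on the men she has interviewed so far, now including a. The best competitive ratio is again Θ(n), as shown in [2, Section 4.2]. Our proof carries over as follows.

Two interviews simulate a comparison, so the algorithm of Section 3 and the certificates of Section 5 at most double in cost. Section 4 uses only that each query concerns one woman. Finally, the runs on I and $I_{ij}$ agree until $b_j$ interviews $a_i$. These are distinct queries for distinct variants, so (1) still holds. The ratio therefore lies between (n−1)/32 and 10n.

**Bounded error.** Suppose a comparison algorithm may err with probability at most ε < 1/2 on each instance. Put δ = 1 − 2ε. Use the same random choices on all instances, and let X be the number of variants detected during the run on I.

For each variant, the algorithm is correct on both I and that variant with probability at least δ. In that event the variant is detected. Hence E[X] ≥ δN. The argument for (1), followed by convexity, gives

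$$\sum_{i,j}\mathbb E\,[q(I_{ij})]\ \ge\ \mathbb E\left[\frac{X(X+1)}2\right]\ \ge\ \delta^2\,\frac{N(N+1)}2 .$$

So on some variant the expected number of queries is at least (1−2ε)²(n−1)/16 times OPT.
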